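\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bF}{\mathbb F}
\newcommand{\sM}{\mathsf M}
\newcommand{\sm}{\mathsf m}
\newcommand{\dv}{\operatorname{div}}

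\begin{document}
\title{\bf Approximations of optimal order to the three-dimensional Navier--Stokes equations driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

Zhu and Zhu proved that spatial approximations of the 3D Navier--Stokes equations driven by space-time white noise converge once a drift is subtracted. We show that further local counterterms give strong order exactly $3/2$ in sufficiently weak H\"older--Besov norms, for all initial data in $H^s$, $s>1/2$, up to the explosion time. The rescaled error converges to the solution of the linearised equation driven by a new independent noise. In stronger norms we find the sharp order as well. For the Galerkin method with frequencies $|k|\le N$ the only counterterm is an eddy viscosity $1/(96\pi^2N)$, and no approximation based on the same modes of the noise is asymptotically more accurate, even by a constant factor.

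\medskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H35, 60L40, 35Q30}

\noindent{\footnotesize{\bf Keywords}: stochastic Navier--Stokes equation, space-time white noise, optimal rate of convergence, eddy viscosity, renormalisation}

\section{Introduction}

This paper concerns the accuracy of spatial approximations to the Navier--Stokes (NS) equations
\begin{equation}\label{NS}
du=\big(\Delta u-\tfrac12P\dv(u\otimes u)\big)dt+P\,dW,\qquad u(0)=u_0,\quad \dv u_0=0,
\end{equation}
on $\T^3=(\R/2\pi\mathbb Z)^3$. Here $P$ is the Leray projection and $W$ is a cylindrical Wiener process on $L^2(\T^3;\R^3)$. We keep the normalisation of \cite{ZZ14}. As there, velocity fields have zero spatial mean, and the symbol $P(k)$ vanishes at $k=0$.

For equations in one space dimension, strong errors are well understood. Lower bounds go back to Davie and Gaines \cite{DG01}. The spurious drifts created by discretising Burgers-type equations were identified in \cite{HM12,HMW14}. For reaction--diffusion equations, Gerencs\'er and Singh \cite{GS22} obtained order almost $1$ by measuring the error in negative Besov norms, and order almost $3/2$ at grid points was reached in \cite{AGK26} by sampling the linear solution exactly.

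Equation \eqref{NS} is singular, since $u$ has regularity just below $-1/2$. Zhu and Zhu \cite{ZZ15} solved it up to an explosion time $\tau$, using regularity structures \cite{Hai14} and paracontrolled distributions \cite{GIP15}. In \cite[Theorem 1.3]{ZZ14} they proved that a family of finite-dimensional approximations converges in probability in $\cC^{-z}$, $1/2<z<1$, after a linear drift is subtracted. They also remark, without proof, that there is some algebraic rate. Yamazaki \cite{Yam20} treated magnetohydrodynamics in the same way, and general convergence theories for discretisations are given in \cite{HM18,EH19}.

The closest result on sharp rates is due to Gerencs\'er, Hsu and Steele \cite{GHS26}. For the KPZ equation with mollified noise they find the rate $1/2$, and show that the rescaled error converges to the solution of a linear equation with a new noise. They leave discrete approximations open. We prove a result of this form for discretisations of \eqref{NS}, by a different method. Here the new noise appears only at order $\e^{3/2}$, and terms of order $\e$ must first be cancelled. Doing so by local counterterms is the improvement programme of Symanzik \cite{Sym83}. One of our counterterms is the eddy viscosity of Forster, Nelson and Stephen \cite{FNS77}; see also \cite{BY10}.

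There are two difficulties. First, continuity of the solution map trades regularity for rate only within a small margin. We therefore eliminate the frequencies above a small power of $1/\e$ by a convergent expansion, in the spirit of the renormalisation group \cite{Kup16,Duc21}. The approximation and the limit are then compared term by term. Second, sharp Fourier cutoffs need not be bounded on $L^p$. We estimate the terms in Fourier variables, with the low frequencies placed in the Wiener algebra. This is possible because, after two explicit terms are removed, the solution has almost the critical regularity $H^{1/2}$.

\medskip
\noindent{\bf Framework and main result}

We write $v=\sum_k\hat v(k)e_k$ with $e_k=e^{\imath k\cdot x}$, and $D=-\imath\nabla$. The product $a\otimes a'=\frac12(aa'^T+a'a^T)$ is symmetrised. Let $\cB'\subset\cB\subset\R^3$ be compact, convex, symmetric sets with nonempty interior. Let $f\ge c>0$ and $\tilde h$ be even real functions on a neighbourhood of $\cB$, of class $C^2$ outside the origin, with
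\[
|\nabla^j(f-1)(x)|+|\nabla^j(\tilde h-1)(x)|\lesssim|x|^{2-j},\qquad j=0,1,2.
\]
Put $h=\tilde h1_{\cB'}$. Let $g\in C^2(\R;\mathbb C)$ satisfy $g(-x)=-\overline{g(x)}$, $g(0)=\imath$ and $g'(0)=0$. We assume one of the conditions
\[
\text{(H1)}\quad \cB'\subset\operatorname{int}\cB;\qquad\qquad\text{(H2)}\quad\cB'=\cB\ \text{ and $g$ is even.}
\]
The operators $\Pi_\e$, $H_\e$, $-\Delta_\e$ and $D^\e_j$ have the symbols
\[
1_{\cB}(\e k),\qquad h(\e k),\qquad\lambda(k)=|k|^2f(\e k),\qquad d_j(k)=k_jg(\e k_j),
\]
and $\dv_\e$ is the divergence built from the $D_j^\e$. The approximating equation is
\begin{equation}\label{scheme}
du^\e=\Big(\Delta_\e u^\e-\tfrac12\Pi_\e P\dv_\e\big(u^\e\otimes u^\e+\mathsf C_\e(u^\e)\big)\Big)dt+PH_\e dW,\qquad u^\e(0)=\Pi_\e u_0,
\end{equation}
with a local counterterm taking values in the symmetric matrices,
\[
\mathsf C_\e(v)=(A_\e+A'_\e)v+\nu_\e(D)v+\Gamma_\e(v,v).
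\]
To give its coefficients, define for $a\in\R^3$
\[
\sM(q,q')=-\tfrac12P(q')\big((a\cdot d(q'))\mathrm{Id}+a\,d(q')^T\big)P(q),\qquad
\varsigma_\e(q,q')a=\frac{\tilde h(\e q)^2(\sM+\sM^T)(q,q')}{2(2\pi)^3\lambda(q)(\lambda(q)+\lambda(q'))}.
\]
Let $\partial=\nabla_{q'}$ under (H1) and $\partial=\frac12(\nabla_{q'}-\nabla_q)$ under (H2). With sums over $q\in\mathbb Z^3\setminus\{0\}$, set
\begin{equation}\label{ct}
\begin{aligned}
A_\e&=-\sum_q1_{\cB'}(\e q)\varsigma_\e(q,q),\qquad
\nu_\e(k)=\sum_qk\cdot\big(\partial\varsigma_0(q,q)-1_{\cB'}(\e q)\partial\varsigma_\e(q,q)\big),\\
\Gamma_\e(a,a)&=-\sum_q\frac{h(\e q)^2}{8(2\pi)^3\lambda(q)^3}\big(\sM^2+2\sM\sM^*+\sM^{*2}\big)(q,q).
\end{aligned}
\end{equation}
Here $\Gamma_\e$ is symmetric bilinear, and the linear function $\nu_\e(k)$ may be changed by $O(\e^2|k|)$. The constant tensor $A'_\e$ is a two-loop sum, defined in \eqref{Aprime}. If $g$ is even, then $A_\e=A'_\e=0$.

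\begin{example}\label{ex}
i) \emph{Galerkin discretisation.} Let $\e=1/N$, let $\cB=\cB'$ be the unit ball, and let $f=\tilde h=1$, $g=\imath$. By Section \ref{s:gal}, \eqref{scheme} becomes
\begin{equation}\label{gal}
du^N=\Big(\Big(1+\frac1{96\pi^2N}\Big)\Delta u^N-\tfrac12\Pi_{1/N}P\dv(u^N\otimes u^N)\Big)dt+\Pi_{1/N}P\,dW .
\end{equation}
This scheme is excluded in \cite{ZZ14}, where the noise is cut off well below the solution.

ii) \emph{The discretisations of \cite[Example 1.1]{ZZ14}.} Here $\cB=[-L_0,L_0]^3$ with $L_0<2\pi$, $\cB'$ is the ball of radius $L_0/2$, and $\tilde h=1$. Either $f=1$ or $f=4|x|^{-2}\sum_j\sin^2(x_j/2)$. The difference quotient there has $g_{a,b}(x)=(e^{\imath ax}-e^{-\imath bx})/((a+b)x)$. For $a=b$ we take $g=g_{a,a}$. For $a\neq b$ the quotient is only first-order accurate, even on smooth functions. We then subtract $\frac{a-b}2\e\partial_j^2$ from it, that is, we take $g=g_{a,b}+\frac{a-b}2x$.
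\end{example}

\begin{remark}\label{sizes}
The term $A_\e$ is the time-independent form of the drift in \cite{ZZ14}. The other terms are new and small. Indeed, $\varsigma_0(q,q)$ is odd, and for $g=\imath$ the matrix $\sM(q,q)$ is an imaginary multiple of $P(q)$, so that the summand of $\Gamma_\e$ vanishes. Comparing with these cases gives $|A_\e|\lesssim1$, $|\nu_\e(k)|\lesssim\e|k|$ and $|\Gamma_\e|\lesssim\e$. We shall see that $|A'_\e|\lesssim\e^{1-\kappa}$ for all $\kappa>0$.
\end{remark}

Let $\Xi$ be a space-time white noise with values in the symmetric matrices, independent of $W$, with $\E\langle\Xi,\varphi\rangle^2=\iint\mathcal Q(\varphi(t,x))\,dx\,dt$, where
\begin{equation}\label{Q}
\mathcal Q(S)=\frac1{2(2\pi)^3}\int_{\R^3}\frac{|P(x)SP(x)|^2}{|x|^6}\Big(1-\frac{4h^2}{f(1+f)}+\frac{h^4}{f^3}\Big)(x)\,dx .
\end{equation}
The bracket is nonnegative and equals $1$ outside $\cB'$, so $\mathcal Q$ is positive definite. Let $Z$ solve
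\begin{equation}\label{Z}
\partial_tZ=\Delta Z-P\dv(u\otimes Z)-\tfrac12P\dv\Xi,\qquad Z(0)=0.
\end{equation}
It is constructed in Section 3, and is a centred Gaussian process conditionally on $W$. We write $O_\PP(a_\e)$ for a quantity whose ratio to $a_\e$ is bounded in probability as $\e\to0$.

\begin{theorem}\label{main}
Let $u_0\in H^s$ with $1/2<s\le1$, and put $z_0=3/2-s$. Let $(u,\tau)$ be the maximal solution of \eqref{NS}, let $T>0$ and $\Omega_T=\{\tau>T\}$. On $\Omega_T$, the solution $u^\e$ of \eqref{scheme} exists on $[0,T]$ with probability tending to one, and the following hold as $\e\to0$.

i) If $z>z_0+3/2$, then
\[
\e^{-3/2}(u^\e-u)\longrightarrow Z\quad\text{stably in law in }C([0,T];\cC^{-z}),
\]
and $Z\ne0$ almost surely.

ii) If $z_0<z\le z_0+3/2$, then
\[
\sup_{t\le T}\|u^\e-u\|_{-z}=O_\PP\big(\e^{z-z_0}+\e^{z-1/2}|\log\e|^{1/2}\big).
\]
For $s=1$, the left side is also at least $c\,\e^{z-1/2}|\log\e|^{1/2}$ with probability tending to one, for some $c>0$.
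\end{theorem}

Stable convergence on $\Omega_T$ means that $\E[G1_{\Omega_T}\Phi(\e^{-3/2}(u^\e-u))]\to\E[G1_{\Omega_T}\Phi(Z)]$ for bounded $\sigma(W)$-measurable $G$ and bounded continuous $\Phi$. The next theorem says that \eqref{gal} cannot be improved.

\begin{theorem}\label{opt}
Let $z>z_0+3/2$, and let $Z$ be the limit belonging to \eqref{gal}. Let $\mathcal G_N$ be generated by the paths of the Fourier modes $|k|\le N$ of $W$, together with $o(N^5)$ arbitrary further Wiener integrals with deterministic integrands. For any $\mathcal G_N$-measurable processes $V_N$ and any $r>0$,
\[
\limsup_{N\to\infty}\PP\Big(\tau>T,\ N^{3/2}\sup_{t\le T}\|V_N-u\|_{-z}\le r\Big)\le\PP\Big(\tau>T,\ \sup_{t\le T}\|Z\|_{-z}\le r\Big).
\]
\end{theorem}

\begin{remark}
i) The stopping times $\tau_L$ of \cite{ZZ14} are smaller than $\tau$. The events $\{\tau_L\le T<\tau\}$ with $T$ rational cover the probability space, so our upper bounds hold on $[0,\tau_L]$.

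ii) For $s<1$ the exponent $z-z_0$ cannot be improved over the class $H^s$, because the error at time zero is $(\Pi_\e-1)u_0$.

iii) Our class of data is the whole subcritical Sobolev range. It is smaller than the class $\cC^{-z}$ of \cite{ZZ14}, for which the projection of $u_0$ has no rate in $\cC^{-z}$. We also require second-order consistency and a piecewise smooth $h$. All statements are in probability and before explosion.
\end{remark}

\noindent{\bf Structure of the paper} Section 2 fixes notation and recalls standard estimates. In Section 3 we study the linearisation of \eqref{NS}, eliminate the high frequencies and prove both theorems. The estimate on the renormalised expansion which this requires, Proposition \ref{key}, is proved in Section 4.

\section{Besov spaces and paraproduct}

Fix a smooth radial $\chi:\R^3\to[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let $S_\Lambda=\chi(D/\Lambda)$ and $S_\Lambda^\perp=1-S_\Lambda$. The letters $J,K,L,M$ denote powers of two. Put $\Delta_1=S_1$ and $\Delta_K=S_K-S_{K/2}$ for $K\ge2$. The space $B^\beta_p$ has the norm $\sup_KK^\beta\|\Delta_Kv\|_{L^p}$, and $\cC^\beta=B_\infty^\beta$ has the norm $\|\cdot\|_\beta$. We abbreviate $C([0,T];\cdot)$ by $C_T$, and use $L^2_T$ and $L_T^\infty$ likewise. The paraproducts are
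\[
\pi_<(v,v')=\pi_>(v',v)=\sum_{K\le L/8}\Delta_Kv\otimes\Delta_Lv',\qquad\pi_0(v,v')=v\otimes v'-(\pi_<+\pi_>)(v,v').
\]
We use Bernstein's inequality, the Sobolev embeddings and the following bounds; see \cite{BCD11}.

\begin{lemma}\label{para}
For $1\le p\le\infty$ and $0<t\le T$,
\[
\begin{aligned}
\|(\pi_<+\pi_>)(v,v')\|_{B_p^\beta}&\lesssim\|v\|_\beta\|v'\|_{L^p}&&(\beta<0),\\
\|\pi_0(v,v')\|_{B_p^{\beta+\beta'}}&\lesssim\|v\|_\beta\|v'\|_{B_p^{\beta'}}&&(\beta+\beta'>0),\\
\|e^{t\Delta}P\dv F\|_{B_p^{\beta'}}&\lesssim t^{-(1+\beta'-\beta)/2}\|F\|_{B_p^\beta}&&(1+\beta'\ge\beta).
\end{aligned}
\]
\end{lemma}

Hypercontractivity and chaining give the next lemma.

\begin{lemma}\label{sup}
Let $F_y$ lie in a fixed finite sum of Wiener chaoses, where $y$ ranges over at most $L^C$ boxes of fixed dimension and diameter at most $L^C$, $L\ge2$. Suppose that $\|F_y\|_{L^2(\Omega)}\le1$, and that $\|F_y-F_{y'}\|_{L^2(\Omega)}\le L^C|y-y'|^{1/2}$ within each box. Then every $L^r(\Omega)$ norm of $\sup_y|F_y|$, $r<\infty$, is $O(L^\kappa)$ for all $\kappa>0$. For a Gaussian family it is $O((\log L)^{1/2})$.
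\end{lemma}

In our applications all frequencies are bounded by a power of $L$, which makes the continuity hypothesis immediate.

For deterministic quantities, $a\prec b$ means $a\lesssim\e^{-\kappa}b$ for every $\kappa>0$. For random quantities it means $\PP(\Omega_T\cap\{a>\e^{-\kappa}b\})\to0$ for every $\kappa>0$. If there are further parameters, the bound is to hold for all of them simultaneously. Sums over dyadic scales below a power of $1/\e$ are harmless for $\prec$.

\section{Proof of the main result}

Put $\gamma=s-1/2$, $\alpha=\gamma/8$ and $3/p=1-2\alpha$. Then $3<p<4$. The spaces
\[
\bE=B_p^\alpha,\qquad\bH=H^{1/2+3\alpha},\qquad\bF=H^{-1/2+4\alpha}
\]
satisfy $\bH\subset\bE\subset L^p$ and $L^{p/2}\subset\bF$. Let $G(t)=-\frac12e^{t\Delta}P\dv$ and $IF(t)=\int_0^tG(t-r)F(r)dr$. Note that $\|G(t)\|_{\bF\to\bH}\lesssim t^{-1+\alpha/2}$.

\subsection{The limit equation and its linearisation}

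Let $u_\rho$ solve \eqref{NS} with $W$ and $u_0$ replaced by $\chi(\rho D)W$ and $\chi(\rho D)u_0$. Write $u_\rho=U+X+I(u_\rho\otimes u_\rho)$, where $U=e^{t\Delta}\chi(\rho D)u_0$ and $X$ is the stochastic convolution with $X(0)=0$. Suppressing $\rho$, define
\[
\begin{gathered}
Y=I(X\otimes X),\qquad Y_3=2I(X\otimes Y),\qquad Y_4=I\big(Y\otimes Y+2\pi_0(X,Y_3)\big),\\
\cT w=2I(\pi_<+\pi_>)(X,w),\qquad \cR w(t)=\pi_0(X,\cT w)(t)=\int_0^t\cR(t,r)w(r)\,dr .
\end{gathered}
\]
The following is a variant of the stochastic estimates of \cite{ZZ15}. The idea of including an operator in the data is taken from \cite{GKO24}.

\begin{lemma}\label{data}
For each small $\kappa>0$ there is $c>0$ such that $(X,Y,Y_3,Y_4)$ converges as $\rho\to0$ in $C_T(\cC^{-1/2-\kappa}\times\cC^{-\kappa}\times\cC^{1/2-\kappa}\times\cC^{1-\kappa})$, with error $O_\PP(\rho^c)$. The same holds for $\cR$ in the norm $\sup_{r<t\le T}(t-r)^{1-c}\|\cR(t,r)\|_{\bE\to\bF}$.
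\end{lemma}

\begin{proof}
The claim for $X$ is standard. For a spatially stationary field $F$ in a finite sum of chaoses, put $[F]_k=\sup_t\|\hat F(t,k)\|_{L^2(\Omega)}$, $k\neq0$. If $[F]_k\lesssim|k|^{-3/2-\beta}$, then by hypercontractivity $F$, less its spatial mean, lies in $L^r_T\cC^{\beta-\kappa}$ for all $r<\infty$. Hence $IF\in C_T\cC^{\beta+1-2\kappa}$. We have
\[
[X]_k\lesssim|k|^{-1},\qquad[IF]_k\lesssim|k|^{-1}[F]_k,\qquad[F\diamond F']_k^2\lesssim\sum_q[F]_q^2[F']_{k-q}^2,
\]
where $\diamond$ is the Wick product. In particular $[Y]_k\lesssim|k|^{-3/2}$.

Three kinds of contraction occur in $X\otimes Y$, $Y\otimes Y$ and $\pi_0(X,Y_3)$. The first kind produces a spatial constant, which $I$ annihilates. The second contracts the two factors $X$ in $X\otimes I(X\otimes F)$, with or without $\pi_0$, and multiplies $[F]_k$ by at most a constant. Indeed, loop momenta $|q|\lesssim|k|$ contribute $\sum|q|^{-2}|q+k|^{-1}\lesssim1$. Those with $|q|\sim L\gg|k|$ contribute $O(|k|/L)$, because the summand is odd in $q$ when $k=0$. The third kind runs through two operators $I$. It leaves a product $\hat X(k_1)\diamond\hat X(k_2)$ with total weight at most
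\[
C\sum_q|q|^{-2}|q+k_1|^{-1}|q+k'|^{-1}\lesssim(|k_1|+|k_2|)^{-1+\kappa},\qquad k'\in\{-k_2,k_1+k_2\}.
\]
Summing the convolutions, we get
\begin{equation}\label{XY}
[X\otimes Y]_k\lesssim|k|^{-1+\kappa},\qquad[Y\otimes Y+2\pi_0(X,Y_3)]_k\lesssim|k|^{-3/2+\kappa}.
\end{equation}
The difference of two mollifications inserts a factor $(\rho|q|)^c$ for one noise frequency $q$. For small $c$ the same sums converge, at the cost of $(\rho|k|)^c$.

Let $\cR_L$ be the part of $\cR$ in which the outer $X$ is replaced by $\Delta_LX$. By Lemma \ref{para},
\[
\|\cR_L(t,r)S^\perp_{L^{1/10}}w\|_{L^2}\lesssim\|X\|^2_{C_T\cC^{-1/2-\kappa}}L^{2+2\kappa-\alpha/10}e^{-cL^2(t-r)}\|w\|_{\bE}.
\]
Next let $|k|\le2L^{1/10}$ and $|a|=1$. The mean of $\cR_L(t,r)(ae_k)$ is $O(L|k|e^{-cL^2(t-r)})$, by the same parity argument. Its second chaos part has frequencies $O(L)$ and Fourier coefficients of standard deviation $O(L^{1/2}e^{-cL^2(t-r)})$. By Lemma \ref{sup}, the $H^{-1/4}$ norm is bounded by $L^{7/4+\kappa}e^{-cL^2(t-r)}$, uniformly in $t,r,k,a$, up to a factor with bounded moments. Moreover $\sum_{|k|\le2L^{1/10}}|\hat w(k)|\lesssim L^{3/20}\|w\|_{L^2}$ and $H^{-1/4}\subset\bF$. Thus $\|\cR_L(t,r)\|_{\bE\to\bF}\lesssim\xi_LL^{2-c'}e^{-cL^2(t-r)}$ for some $c'>0$, where the $\xi_L$ have bounded moments. Sum over $L$. The rate follows because $\cR_L$ does not depend on $\rho$ for $L\ll1/\rho$.
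\end{proof}

Let $w_\rho=u_\rho-X-Y$. Let $\cS_\rho F$ be the solution $v$ of $v=F+2I(u_\rho\otimes v)$, and put $\cJ_\rho=\cS_\rho I$. Both operators are set to zero if $u_\rho$ explodes by time $T$.

\begin{lemma}\label{lin}
There is $c_*\in(0,1)$ such that on $\Omega_T$, as $\rho\to0$:

i) $u_\rho$ exists on $[0,T]$ with probability tending to one, $\|u_\rho-u\|_{C_T\cC^{-1}}=O_\PP(\rho^{c_*})$, and $w_\rho=O_\PP(1)$ in $C_T(L^p\cap H^{1/2-\kappa})$ for every $\kappa>0$;

ii) $\cS_\rho$ converges in the norm of operators $C_T\bH\to C_TL^p$, with error $O_\PP(\rho^{c_*})$;

iii) $\cJ_\rho$ converges in probability, in the norm of operators $L^2_TL^2\to C_T^{\alpha/2}\cC^{-2+3\alpha}$, to a limit $\cJ$. If $P\dv F\ne0$, then $\cJ F\ne0$.
\end{lemma}

\begin{proof}
The equation for $w=w_\rho$ is equivalent to
\begin{equation}\label{sys}
w=Y_3+\cT w+w^\sharp,\qquad w^\sharp=U+Y_4+I\big(2\cR w+2\pi_0(X,w^\sharp)+2Y\otimes w+w\otimes w\big).
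\end{equation}
Take $(w-w^\sharp,w^\sharp)\in\bE\times\bH$ as the unknown. All terms under the last $I$ lie in $\bF$, and $\cT$ has a kernel $\bE\to\bE$ of norm $O((t-r)^{-1+c})$. So \eqref{sys} is a Volterra system with integrable power singularities. It also makes sense for the limiting data, and then has a unique maximal solution on some $[0,\tau')$. On compact subintervals this solution is a locally Lipschitz function of $U\in C_T\bH$ and of the data in Lemma \ref{data}. Regarding one factor of $w\otimes w$ as a coefficient, we see that $\|w\|_{L^p}$ is unbounded if $\tau'<\infty$. Also $\cT w\in C_TB_p^{1/2-\kappa}$ for every $\kappa>0$.

We recall from \cite{ZZ15} and \cite[Section 3.2]{ZZ14} the properties of $(u,\tau)$ that we need. For $z_0<z<1$, $u$ is locally bounded in $\cC^{-z}$ on $[0,\tau)$, and is there the limit in probability of the solutions with mollified noise. Further, if $X'$ is the stationary stochastic convolution, then $u-X'-I(X'\otimes X')$ is locally bounded on $(0,\tau)\times\T^3$.

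It follows that $u=X+Y+w$ before $\tau\wedge\tau'$. Since $X'-X=e^{t\Delta}X'(0)$ is smooth for $t>0$, the field $I(X'\otimes X')-Y$ is locally bounded for $t>0$. So $u-X-Y$ is locally bounded on $(0,\tau)\times\T^3$. Hence $\tau'\ge\tau$, and i) follows.

The equation for $v=\cS_\rho F$ is the linear system
\[
v=\cT v+v^\sharp,\qquad v^\sharp=F+2I\big(\cR v+\pi_0(X,v^\sharp)+(Y+w)\otimes v\big).
\]
Its kernel on $\bE\times\bH$ is $O((t-r)^{-1+c})$. By the Neumann series so is its resolvent, which depends on the data in a locally Lipschitz way. This proves ii), and the corresponding bounds in $L^2_T(\bE\times\bH)$.

Now $I$ maps $L^2_TL^2$ into $L_T^2H^1\subset L^2_T\bH$. Therefore $\cJ_\rho F=IF'$, where $F'$ is bounded, and converges, in $L^2_T(\bF+B_p^{-1/2-\kappa})\subset L_T^2\cC^{-2+4\alpha}$. By the Cauchy--Schwarz inequality in time, applied to each dyadic block, $I$ maps this space into $C_T^{\alpha/2}\cC^{-2+3\alpha}$. Finally, if $v=\cJ F=0$, then $v^\sharp=0$ and so $IF=0$.
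\end{proof}

The solution of \eqref{Z} is defined on $\Omega_T$ as $Z=\cJ\Xi$. That is, $\ell(Z)=\langle\Xi,\cJ^*\ell\rangle$ for the evaluations $\ell(Z)=\Delta_KZ(t,x)$. Kolmogorov's criterion gives $Z\in C_T\cC^{-2}$. By iii), $Z$ is conditionally a nonzero Gaussian process, so $Z\ne0$ almost surely.

\subsection{Elimination of the high frequencies}

Fix $\delta>0$, small in terms of $\gamma$ and $c_*$, and put
\[
\bar\e=\e^{3/c_*},\qquad\Lambda'=\e^{-\delta},\qquad\Lambda=\Lambda'^{\gamma/20}.
\]
We compare $u^1=u^\e$ with $u^0=u_{\bar\e}$, and label the objects of the two equations by $\sigma=1$ and $\sigma=0$. Thus $G^0=G$, $G^1(t)=-\frac12e^{t\Delta_\e}\Pi_\e P\dv_\e$, and
\[
u^\sigma=U^\sigma+X^\sigma+I^\sigma\big(u^\sigma\otimes u^\sigma+\sigma\mathsf C_\e(u^\sigma)\big),\qquad Y^\sigma=I^\sigma(X^\sigma\otimes X^\sigma).
\]
The leading error will come from $\Theta=S_{\Lambda'}(Y^1-Y^0)$. We build it into the second equation by setting $\tilde Y^1=Y^1$ and $\tilde Y^0=Y^0+\Theta$. Given a field $\phi$ with frequencies $|k|\le2\Lambda$, consider
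\begin{equation}\label{high}
\begin{aligned}
\cU^\sigma&=X^\sigma+\tilde Y^\sigma+\phi+S_\Lambda^\perp\cF^\sigma,\\
\cF^\sigma&=U^\sigma+I^\sigma\big(\cU^\sigma\otimes\cU^\sigma-X^\sigma\otimes X^\sigma+\sigma\mathsf C_\e(\cU^\sigma)\big).
\end{aligned}
\end{equation}
Give degree $1$ to $X^\sigma,U^\sigma,\phi$, degree $2$ to $\tilde Y^\sigma,A_\e,\nu_\e,\Gamma_\e$, and degree $4$ to $A'_\e$. Let $\cF_j^\sigma$ be the part of degree $j$ in the formal iteration of \eqref{high}; in particular $\cF_1^\sigma=U^\sigma$. Put
\[
\|v\|_*=\sup_t\big(\|v(t)\|_{H^{1/2}}+\|v(t)\|_{L^p}\big),\qquad R=\Lambda^{\alpha/20}.
\]

\begin{lemma}\label{fix}
Let $\phi$ be continuous in time, possibly random, with $\|\phi\|_*\prec1$. With probability tending to one on $\Omega_T$, \eqref{high} has a unique solution with $\|S_\Lambda^\perp\cF^\sigma\|_*\le R^7$, on $[0,T]$ and on every shorter interval $[0,T']$. It satisfies
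\[
\|\cF^\sigma\|_*\prec1,\qquad\cF^\sigma=\sum_{j\ge1}\cF_j^\sigma,\qquad\|\cF^\sigma_j\|_*\le R^{21-j},
\]
and the argument of $I^\sigma$ in \eqref{high} has norm $\prec1$ in $L^\infty_TH^{-1/2}$.
\end{lemma}

\begin{proof}
We drop $\sigma$. Let $\Phi=2X\otimes\tilde Y+\sigma(A_\e+A'_\e+\nu_\e(D))X$. The first computations in Lemma \ref{data}, without the use of parity, lose only logarithms. They give $[\tilde Y]_k\lesssim|k|^{-3/2}$ and $[\Phi]_k\prec|k|^{-1}$. By Lemma \ref{sup}, uniformly in time,
\[
\|\Delta_LX\|_{L^\infty}\prec L^{1/2},\qquad\|\tilde Y\|_{L^\infty}+\|\Phi\|_{H^{-1/2}}+\|I\Phi\|_*\prec1 .
\]
Also $\|U\|_*\lesssim1$. Since $H^{1/2+2\alpha}\subset L^p$,
\begin{equation}\label{good}
\|IF\|_*+\Lambda^\alpha\|S_\Lambda^\perp IF\|_*\lesssim\|F\|_{L^\infty_T\bF}.
\end{equation}

Write $\cU=X+\tilde Y+w$. Apart from $\Phi$ and $2X\otimes w$, all terms under $I$ in \eqref{high} are polynomials in $w$, of degree at most two, with coefficients of norm $\prec1$ from $L^p$ to $\bF$. For the counterterms we use Remark \ref{sizes}, the bound $\|X^1\|_{L^\infty}\prec\e^{-1/2}$, and the fact that $\cU^1$ has frequencies $O(1/\e)$. The part $\sum_L\Delta_LX\otimes S^\perp_{L/8}w$ of $X\otimes w$ has $L^2$ norm $\prec\|w\|_{H^{1/2}}$. All these terms are covered by \eqref{good}.

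It remains to estimate $v_{L,K}=I(\Delta_LX\otimes\Delta_Kw)$ for $K\le L/8$. It has frequencies of size $L$, and $\|v_{L,K}\|_{L^2}\prec L^{-1/2}K^{-1/2}\|w\|_*$. By Lemma \ref{sup},
\[
\|G(t-r)(\Delta_LX(r)\otimes ae_k)\|_{L^\infty}\prec L^{3/2}e^{-cL^2(t-r)},\qquad|a|=1,\quad|k|\le L/4 .
\]
Since $\sum_{|k|\sim K}|\hat w(k)|\lesssim K\|w\|_{H^{1/2}}$, this gives $\|v_{L,K}\|_{L^\infty}\prec L^{-1/2}K\|w\|_*$. Interpolating to $L^4$, we find $\|v_{L,K}\|_*\prec K^{-1/4}\|w\|_*$. If $w$ has frequencies $|k|\ge\Lambda$, only $K\ge\Lambda/2$ occurs.

So the equation for $\psi=S_\Lambda^\perp\cF$ is a quadratic fixed point problem in the space of fields with frequencies $|k|\ge\Lambda$ (and $\e k\in\cB$ if $\sigma=1$). Its constant term is $\prec1$, and its linear and quadratic parts are $\prec\Lambda^{-\alpha}$.

Now multiply each object of degree $j$ by $\zeta^j$, where $\zeta\in\mathbb C$, $|\zeta|\le R$. The coefficients grow by at most $R^6$, so the map is still a contraction of the ball of radius $R^7$. The solution is holomorphic in $\zeta$, with $\|\cF\|_*\le R^{21}$. Cauchy's estimate bounds its Taylor coefficients $\cF_j$. The remaining claims follow from the bounds above at $\zeta=1$.
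\end{proof}

The next proposition is the only place where the values of the counterterms matter. Put
\[
\vartheta_K=K^{z_0}(1\wedge\e K)^{3/2}.
\]

\begin{proposition}\label{key}
Suppose in addition that $\phi$ is Lipschitz in time, with $\|\partial_t\phi\|_{L^\infty_TH^{1/2}}\prec\Lambda^2$. For each $j\ge2$, and simultaneously for all $K$,
\[
\|\Delta_K(\cF_j^1-\cF_j^0)\|_{C_TL^\infty}+\|\Delta_KS_{\Lambda'}^\perp(Y^1-Y^0)\|_{C_TL^\infty}\prec\Lambda^{-14}\vartheta_K .
\]
\end{proposition}

\subsection{The stress of the missing modes}

Let $X_>^\sigma$ be the part of $X^\sigma$ with frequencies $|q|>\e^{-1/6}$, and put
\[
\Xi_\e=\e^{-3/2}S_{\Lambda'}\big(X^1_>\diamond X^1_>-X_>^0\diamond X_>^0\big).
\]

\begin{lemma}\label{clt}
i) For deterministic $\varphi\in L^2_TL^2$ we have $\E\langle\Xi_\e,\varphi\rangle^2\lesssim\|\varphi\|^2_{L^2_TL^2}$, and $\langle\Xi_\e,\varphi\rangle\to\langle\Xi,\varphi\rangle$ in law.

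ii) $\|I\Xi_\e\|_{C_T\bH}\prec\Lambda'^3$ and $\|\Theta-\e^{3/2}I\Xi_\e\|_{C_T\bH}\prec\e^{5/3}\Lambda'^3$.

iii) Let $\mathsf J:L^2_TL^2\to C_T^{\alpha/2}\cC^{-2+3\alpha}$ be a deterministic bounded operator. Then $\E\|\mathsf J\Xi_\e\|_{C_T\cC^{-2}}\lesssim\|\mathsf J\|$, and $\mathsf J\Xi_\e\to\mathsf J\Xi$ in law in $C_T\cC^{-2}$.
\end{lemma}

\begin{proof}
The kernel of $\hat X^1(q)-\hat X^0(q)$ is $O((1\wedge\e|q|)^2e^{-c|q|^2t})$. Hence each Fourier mode of $\Xi_\e$ has time covariance bounded by
\[
C\e^{-3}\sum_q(1\wedge\e|q|)^4|q|^{-4}e^{-c|q|^2|t-t'|}.
\]
This has a bounded integral in $t'$, and different modes are orthogonal. The first claim of i) follows.

For the second claim we may assume that $\varphi$ is smooth and a trigonometric polynomial in $x$. Outside a negligible initial layer, the covariances of $\hat X^1(q)$ and $\hat X^0(q)$ are stationary, of the form $(2\pi)^{-3}c_{\sigma\sigma'}(t,q)P(q)$. With $f,h$ evaluated at $\e q$, and for $|q|\le1/\bar\e$,
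\[
\int_\R c_{11}^2\,dt=\frac{h^4}{4f^3|q|^6},\qquad\int_\R c_{10}^2\,dt=\frac{h^2}{2f(1+f)|q|^6},\qquad\int_\R c_{00}^2\,dt=\frac1{4|q|^6}.
\]
By Wick's formula and convergence of Riemann sums, the variance tends to $\iint\mathcal Q(\varphi)$. The maps from the noise to $X^\sigma_>$ are bounded on $L^2_TL^2$, and their difference has norm $O(\e^2)$. So $\langle\Xi_\e,\varphi\rangle$ is a centred Gaussian quadratic form of operator norm $O(\e^{1/2})$. Its cumulants of order at least three therefore tend to zero.

By i), each Fourier coefficient of $I\Xi_\e(t)$ has bounded variance, and Lemma \ref{sup} gives the first bound in ii). In $\Theta$, replacing $I^1$ by $I$ costs $\prec\e^2\Lambda'^3$. The pairs of frequencies omitted from $\Xi_\e$ both have size at most $2\e^{-1/6}$. They contribute variance $O((\e^{5/6})^4)$ to each mode of the stress. This gives the second bound.

Finally, i), hypercontractivity and Kolmogorov's criterion give $\E\|\mathsf J\Xi_\e\|_{C_T^{\alpha/4}\cC^{-2+2\alpha}}\lesssim\|\mathsf J\|$. This implies tightness, and i) identifies the finite-dimensional limits.
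\end{proof}

\subsection{Estimate for $u^\e-u$ and the proof of the theorems}

\noindent\emph{Proof of Theorem \ref{main}.} We work on $\Omega_T$. Put $w^\sigma=u^\sigma-X^\sigma-Y^\sigma$ and $\phi=S_\Lambda w^1$. Let $T'$ be the first time at which
\[
\|\phi-S_\Lambda w^0\|_{L^2}=\e\qquad\text{or}\qquad\|S^\perp_\Lambda w^1\|_{H^{1/2}}+\|S^\perp_\Lambda w^1\|_{L^p}=R^7,
\]
with $T'=T$ if this does not happen before $T$. The finite-dimensional solution $u^1$ exists on $[0,T']$. Extend $\phi$ as a constant after $T'$.

By Lemma \ref{lin}, $\|\phi\|_*\prec1$. By the uniqueness in Lemma \ref{fix}, $u^1=\cU^1$ and $w^1=\cF^1$ on $[0,T']$. Differentiating $\phi=S_\Lambda\cF^1$ and using the last bound of that lemma, we get $\|\partial_t\phi\|_{H^{1/2}}\prec\Lambda^2$. So Proposition \ref{key} applies. By Lemma \ref{fix}, a fixed number of terms $\cF^\sigma_j$ approximates $\cF^\sigma$ to within $\e^{10}$ in $\|\cdot\|_*$. Therefore
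\begin{equation}\label{Fdiff}
\|\Delta_K(\cF^1-U^1-\cF^0+U^0)\|_{L^\infty}\prec\Lambda^{-14}\vartheta_K,\qquad K\le\e^{-2}.
\end{equation}
Bernstein's inequality and Lemma \ref{sup} give, uniformly in time and in $K\le\e^{-2}$,
\begin{equation}\label{linerr}
\begin{aligned}
\|\Delta_K(U^1-U^0)\|_{L^\infty}&\lesssim K^{z_0}(1\wedge\e K)^2,\\
\|\Delta_K(X^1-X^0)\|_{L^\infty}&=O_\PP\big(K^{1/2}(1\wedge\e K)^2|\log\e|^{1/2}\big).
\end{aligned}
\end{equation}
In particular $\mathsf e=S_\Lambda(\cF^1-\cF^0)$ satisfies $\|\mathsf e\|_{\bH}\prec\Lambda^{-10}\e^{3/2}$.

By \eqref{high}, on $[0,T']$,
\[
\cU^0=U^0+X^0+\Theta+\mathsf e+I(\cU^0\otimes\cU^0).
\]
Hence $v=\cU^0-u^0$ satisfies $v=\cS_{\bar\e}(\Theta+\mathsf e+I(v\otimes v))$. It is continuous in $L^p$ and vanishes at time zero. Lemmas \ref{lin} and \ref{clt} and a continuity argument give
\[
\|v\|_{L^p}\prec\e^{3/2}\Lambda'^3,\qquad\|v-\cS_{\bar\e}\Theta\|_{L^p}\prec\Lambda^{-10}\e^{3/2}.
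\]
Moreover
\begin{equation}\label{dec}
u^1-u^0=X^1-X^0+S_{\Lambda'}^\perp(Y^1-Y^0)+S_\Lambda^\perp(\cF^1-\cF^0)+v .
\end{equation}
Thus $\phi-S_\Lambda w^0=S_\Lambda^\perp\mathsf e+S_\Lambda(v-\Theta)$ is $\prec\e^{3/2}\Lambda'^3\ll\e$ in $L^2$, while $\|S_\Lambda^\perp w^1\|_*\prec1$. Neither stopping condition is met, so $T'=T$ with probability tending to one.

Put $\rho=2\e^{1/6}$. Then $\cJ_\rho$ depends only on the modes $|q|\le\e^{-1/6}$ of $W$, and is independent of $\Xi_\e$. By Lemmas \ref{lin} and \ref{clt}, since $\delta$ is small,
\[
\|\cS_{\bar\e}\Theta-\e^{3/2}\cJ_\rho\Xi_\e\|_{C_TL^p}\prec\e^{3/2}(\e^{1/6}+\e^{c_*/6})\Lambda'^3\le\Lambda^{-10}\e^{3/2}.
\]
Also $\|u^0-u\|_{C_T\cC^{-1}}=O_\PP(\e^3)$. We have $L^p\subset\cC^{-1}$, and $\e^{3/2}K\le\vartheta_K$ for $K\le\e^{-2}$. Hence \eqref{Fdiff}, \eqref{dec} and Proposition \ref{key} yield
\begin{equation}\label{final}
\begin{gathered}
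u^\e-u=X^1-X^0+S_\Lambda^\perp(U^1-U^0)+\e^{3/2}\cJ_\rho\Xi_\e+\mathsf r,\\
\|\Delta_K\mathsf r\|_{C_TL^\infty}\prec\Lambda^{-10}\vartheta_K\quad\text{for }K\le\e^{-2}.
\end{gathered}
\end{equation}
For $K>\e^{-2}$ we have $\Delta_Ku^\e=0$, and $u$ is bounded in $\cC^{-z'}$ for every $z'>z_0$. Taking $z'$ close to $z_0$, these frequencies contribute $O_\PP(\e^{2(z-z')})=o_\PP(\e^{z-z_0})$ to the $\cC^{-z}$ norm of the error.

By independence and Lemma \ref{clt} iii), $\cJ_\rho\Xi_\e=O_\PP(1)$ in $C_T\cC^{-2}$. It is also $\prec\Lambda'^3$ in $C_TL^p$. Use the first bound for $K\le1/\e$ and the second for $1/\e<K\le\e^{-2}$. Then the blocks of $\e^{3/2}\cJ_\rho\Xi_\e$ are $O_\PP(\vartheta_K)$, uniformly in $K\le\e^{-2}$. The upper bound in ii) now follows from \eqref{linerr} and \eqref{final}.

For the lower bound let $s=1$, and choose $K\sim1/\e$ so large that $\Delta_KX^1=0$. Then $\Delta_K(u^\e-u)=-\Delta_KX^0+O_\PP(K^{1/2})$. The stationary Gaussian field $\Delta_KX^0(T)$ has variance of order $K$, and its correlations decay beyond distance $1/K$. By Sudakov's inequality and Gaussian concentration, its supremum norm exceeds $c(K\log K)^{1/2}$ with probability tending to one. This proves ii).

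If $z>z_0+3/2$, the same estimates give
\begin{equation}\label{lead}
\e^{-3/2}(u^\e-u)=\cJ_\rho\Xi_\e+o_\PP(1)\quad\text{in }C_T\cC^{-z}.
\end{equation}
Let $\Phi$ be bounded and Lipschitz. By Lemma \ref{clt} iii), the functions $\mathsf J\mapsto\E\Phi(\mathsf J\Xi_\e)$ are uniformly Lipschitz and converge pointwise. Hence the conditional expectation of $\Phi(\cJ_\rho\Xi_\e)$, given the modes $|q|\le\e^{-1/6}$, converges in probability on $\Omega_T$ to $\E[\Phi(Z)|W]$. These modes exhaust $W$, so the convergence in i) follows.\hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{opt}.} Take the scheme \eqref{gal} and $\e=1/N$. We may assume that the $n=o(N^5)$ further integrals involve only modes $|q|>N$. Let $\Xi'_\e$ be obtained by projecting both arguments of the kernel of $\Xi_\e$ onto the orthogonal complement of the Gaussian space generating $\mathcal G_N$. It is independent of $\mathcal G_N$ and satisfies the variance bound of Lemma \ref{clt} i).

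Let $\varphi$ be a bounded trigonometric polynomial in $x$. With $X_{\rm hi}=(1-\Pi_\e)X^0$,
\[
\Xi_\e=-N^{3/2}S_{\Lambda'}\big(X_{\rm hi}\diamond X_{\rm hi}+2X_>^1\diamond X_{\rm hi}\big).
\]
Tested against $\varphi$, the second term involves only $O(N^2)$ frequencies near the sphere, and has variance $O(N^3N^2N^{-6})$. The first term is a quadratic form of operator norm $O(N^{3/2-4})$. The projection changes it by an operator of rank at most $2n$, and thus by $O(n^{1/2}N^{-5/2})=o(1)$ in Hilbert--Schmidt norm. So $\langle\Xi_\e-\Xi'_\e,\varphi\rangle\to0$ in $L^2(\Omega)$, and by density this holds for every $\varphi\in L^2_TL^2$. Both fields are independent of $\cJ_\rho$. As in Lemma \ref{clt} iii), we may therefore replace $\Xi_\e$ by $\Xi'_\e$ in \eqref{lead}:
\[
N^{3/2}(V_N-u)=N^{3/2}(V_N-u^N)+\cJ_\rho\Xi'_\e+o_\PP(1).
\]

The first term on the right is $\mathcal G_N$-measurable. On $\Omega_T$, the conditional law of the second given $\mathcal G_N$ converges in probability, in the bounded Lipschitz metric, to the conditional law of $Z$ given $W$. This law is centred Gaussian, so by Anderson's inequality \cite{And55} it gives no ball more mass than the centred ball of the same radius. The claim follows with any $r'>r$ on the right side. Let $r'\downarrow r$.\hfill$\Box$

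\section{Convergence of renormalisation terms}

We now prove Proposition \ref{key}. The degree $j$ is fixed, and constants may depend on it. All momenta below are bounded by a power of $1/\e$.

\subsection{Diagrams and power counting}

Iterating \eqref{high} writes $\cF_j^\sigma$ as a finite sum over planar rooted trees, each with coefficient one. A vertex has a \emph{type} $\beta=(n,\ell)$, where $n$ is its number of inputs and $\ell$ its order. We put $\omega_\beta=2-n-\ell$. The types are:
\[
\begin{array}{c|cccc}
\beta&(2,0)&(1,1)&(2,1)&(1,2)\\\hline
\text{map}&a\otimes a'&A_\e+\nu_\e(k)&\Gamma_\e&A'_\e\\
\omega_\beta&0&0&-1&-1
\end{array}
\]
The last three are the \emph{counter-vertices} $\mathsf c_\beta$, and carry a factor $\sigma$. Each vertex emits a \emph{response line} with kernel $G^\sigma$. Each input is a response line or one of the leaves $X^\sigma$, $S_\Lambda^\perp U^\sigma$, $\phi$. The degree is the number of leaves plus twice the sum of the orders.

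A \emph{cherry} is a vertex of type $(2,0)$ with two leaves $X$. It is either \emph{slow}, standing for $S_{\Lambda'}Y^1$ for both values of $\sigma$, or \emph{fast}, standing for $S_{\Lambda'}^\perp Y^\sigma$. All other response lines carry $S_\Lambda^\perp$, except the one leaving the root. The root is not a cherry in $\cF^\sigma_j$. The second term of Proposition \ref{key} is the tree made of a single fast cherry, and is covered by the same proof.

Expand each tree by Wick's theorem, and in Fourier series. A \emph{diagram} is a tree with a partial pairing of its leaves $X$ and with momenta on its lines, conserved at the vertices. Response lines have nonzero momenta. A leaf $X$ is a line starting at a noise time $r\ge0$. Two paired leaves share their noise time, and form a \emph{covariance line}. A leaf $U$ is a \emph{data line} starting at time $0$. Up to constants, the kernels of response, noise, covariance and data lines are bounded respectively by
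\begin{equation}\label{lines}
|k|e^{-c|k|^2|t|},\qquad e^{-c|k|^2|t|},\qquad|k|^{-2}e^{-c|k|^2|t|},\qquad|\hat u_0(k)|e^{-c|k|^2|t|}.
\end{equation}
The difference between the kernels for $\sigma=1$ and $\sigma=0$ gains a factor $(1\wedge\e|k|)^2$. As a function of the time at its upper end, a response, noise or data line is a constant tensor times a \emph{profile}
\[
\varphi(t)=1_{t\ge r}e^{-\lambda(t-r)},\qquad r\ge0,
\]
where $r$ is the time at its lower end and $\lambda\sim|k|^2$.

We use the standard multiscale form of power counting; see \cite{Riv91}. Consider a connected graph of response and covariance lines, with one vertex time fixed. Suppose that a vertex $v$ has weight $M_v^{\omega_v}$, where $M_v$ dominates its adjacent momenta. Fix the dyadic size $K_e$ of each line; there are $\prec1$ choices. Choose a spanning tree greedily, largest lines first. Integrating time along its lines gives $K_e^{-2}$ each. The momenta of the other lines take $O(K_e^3)$ values each, and determine all the momenta.

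A \emph{cluster} at level $J\ge2$ is a connected component of the graph formed by the vertices with $M_v\ge J$ and the lines with $K_e\ge J$. The spanning tree restricts to a spanning tree of every cluster. Writing each power of $K_e$ or $M_v$ as a product over levels, we bound the graph by
\begin{equation}\label{pc}
C\prod_J\ \prod_{\mathfrak c\text{ at level }J}2^{\omega(\mathfrak c)},\qquad\omega(\mathfrak c)=6-4o-n-\ell .
\end{equation}
Here $o\ge1$ and $n$ count the outputs and inputs of vertices of $\mathfrak c$ which are not used by its lines. The number $\ell$ is the cycle rank $\ell_0$ plus the orders of the vertices. To check the exponent, let $\mathfrak c$ have $V$ vertices and $V'$ covariance lines. It has $V-o$ response lines, $V'=\ell_0+o-1$, and $\sum n_v=V-o+2V'+n$. Insert these in
\[
(V-o)-2V'-2(V-1)+3\ell_0+\sum_v\omega_v .
\]

If $\ell=0$, then $n\ge2$. If $o=1$, then $n\ge1$, since otherwise the output momentum would vanish. Consequently:
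\begin{equation}\label{omega}
\omega(\mathfrak c)\le0\ \text{ always};\qquad\omega(\mathfrak c)\le-4\ \text{ if }o\ge2\text{ and $\mathfrak c$ is not a bubble.}
\end{equation}
A \emph{bubble} is the case $(o,n,\ell)=(2,0,1)$. It consists of two cherries whose leaves are paired with each other, and has $\omega=-3$.

A \emph{block} is a set of vertices connected by response lines, together with all lines among them, which has no bridge and has $(n,\ell)\in\{(1,1),(2,1),(1,2)\}$. The pair $(n,\ell)$ is its type. Counter-vertices are the \emph{trivial} blocks. By \eqref{pc} and \eqref{omega},
\begin{equation}\label{noblock}
\text{a bridgeless cluster which contains a line and is not a block has }\omega\le-2 .
\end{equation}
For this, note that if $o=1$ and $n=2$, the two inputs cannot be paired with each other, as the output momentum would vanish.

\subsection{Convergence of the effective vertices}

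Let $C_0$ be a large power of two. Fix a block type $\beta$, input momenta $k=(k_i)$ and input profiles $\varphi_i$ with parameters $r_i,\lambda_i$. We allow complex $\lambda_i$. Write $\omega=\omega_\beta$ and $\varphi=\prod_i\varphi_i$. In this subsection the multipliers $S_\Lambda^\perp$, $S_{\Lambda'}^\perp$ and the slow cherries are omitted.

For $|k_i|\le L/C_0$, let $D_L^\sigma(t)$ be the sum of the nontrivial blocks of type $\beta$ whose smallest internal momentum lies in $[L,2L)$. The root time is $t$, and the other times are integrated. Put $D_L=D_L^1-D_L^0$. For $M\ge C_0\max(1,|k_i|)$, define the \emph{effective vertex}
\[
\cV^\sigma_{\beta,M}(t)=\sigma\mathsf c_\beta\varphi(t)+\sum_{L\ge M}D_L^\sigma(t).
\]
We set $\cV^1_{\beta,M}=0$ for $M>C_1/\e$, with $C_1\gg C_0$. This changes no diagram in which it is used, because there the adjacent momenta are $O(1/\e)$.

Let $|\lambda_i|\le2c_0L^2$, with $c_0$ small. The growth of $\varphi_i$ towards the past is then absorbed by the response lines joining the input to the root. If we drop the constraints that the input times exceed $r_i$ and that the noise times are positive, $D_L(t)$ becomes $\sm_L(k,\lambda)\varphi(t)$. The symbol $\sm_L$ is independent of $t$ and holomorphic in $\lambda$. We define $A'_\e$ by
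\begin{equation}\label{Aprime}
\mathsf c_\beta=-\sum_{L\ge1}\sm_L(0,0),\qquad\beta=(1,2).
\end{equation}
The right side involves only $A_\e$, $\nu_\e$ and $\Gamma_\e$. For $\sigma=0$ the summands are odd in the momenta, so they cancel for each $L$. If $g$ is even, the same is true for $\sigma=1$, and $A'_\e=0$.

Identity \eqref{Aprime} also holds for $\beta=(2,1)$. Indeed, reflection of trees shows that its right side is symmetric in the two inputs. For a constant input $a$, the blocks for $\sigma=1$ sum to the part quadratic in $a$ of
\[
(2\pi)^{-3}\sum_qh(\e q)^2\int_0^\infty e^{-2\lambda(q)t}e^{t\sM}P(q)e^{t\sM^*}dt,\qquad\sM=\sM(q,q).
\]
This is $-\Gamma_\e(a,a)$. The corresponding expression for $\sigma=0$ vanishes by Remark \ref{sizes}.

\begin{lemma}\label{block}
We have $|A'_\e|\prec\e$. For $|\lambda_i|\le c_0M^2$,
\begin{align}
|\cV^\sigma_{\beta,M}(t)|&\prec M^\omega|\varphi(t)|,\label{V1}\\
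|\cV^1_{\beta,M}(t)-\cV^0_{\beta,M}(t)|&\prec\e^2M^{2+\omega}\,\mathsf a(t-\max r_i)\,|\varphi(t)|,\label{V2}
\end{align}
where $\mathsf a=\mathsf a_M\ge1$ has average $\prec1$ over every interval of length $M^{-2}$. The bound \eqref{V1} also holds for inputs which are merely dominated by the $|\varphi_i|$.
\end{lemma}

\begin{proof}
By \eqref{pc} and \eqref{omega}, $|D_L^\sigma|\prec L^\omega|\varphi(t)|$, with absolute values inside all sums and integrals. With Remark \ref{sizes} this gives \eqref{V1}, once $|A'_\e|\prec\e$ is known. We shall prove
\begin{align}
|D_L(t)|&\prec\e^2L^{2+\omega}|\varphi(t)|,\label{a}\\
|\sm_L(k,0)-\sm_L(0,0)|&\prec\e^2|k|\qquad\text{if }\omega=-1.\label{b}
\end{align}
Letting $t\to\infty$ in \eqref{a} gives $|\sm_L|\prec\e^2L^{2+\omega}$. Only $L\lesssim1/\e$ contributes to \eqref{Aprime}, so \eqref{a} implies $|A'_\e|\prec\e$.

\medskip
\emph{Step 1: \eqref{a} and \eqref{b} for $\ell=1$.} All internal momenta have size $L$. Telescoping the difference over the lines gains $(\e L)^2$, which proves \eqref{a}.

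For \eqref{b}, route the input momenta along fixed paths to the root, and use the following \emph{shift estimate}. Shift by $O(|k|)$ the momentum of a line of size $L''\gtrsim L$. The smooth part of its kernel, or of the difference of its two kernels, changes by $O(|k|/L'')$ times its bound. The discontinuous factors are indicators of convex sets, namely balls and the sets $\cB/\e$, $\cB'/\e$. They change on a fraction $O(|k|/L'')$ of the lattice points of that size. So the shift gains $|k|/L$ in the power counting, which proves \eqref{b}.

Applied to $D_{L''}^\sigma$ and $D_{L''}$ for all $L''\ge M$, the same argument gives a fact needed in Step 3. If the input momenta of $\cV^\sigma_{(2,1),M}$ or of $\cV^1_{(2,1),M}-\cV^0_{(2,1),M}$ are shifted by $k$, at fixed profiles, the change is $\prec|k|/M$ times the right side of \eqref{V1} or \eqref{V2}, respectively.

\medskip
\emph{Step 2: \eqref{a} and \eqref{b} imply \eqref{V2}.} By \eqref{V1} we may assume that $\e M$ is small. Let $L\ge M$, and put $r=\max r_i$. If $t-r\ge L^{-2}\log^2\e$, the constraints dropped in the definition of $\sm_L$ change $D_L$ by $O(\e^{100})|\varphi(t)|$, by the exponential decay of the lines. By Cauchy's estimate,
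\[
|\sm_L(k,\lambda)-\sm_L(k,0)|\prec\e^2L^\omega M^2\le\e^2M^{2+\omega}.
\]
For smaller $t-r$ use \eqref{a}. Hence replacing all $D_L$ by $\sm_L(k,0)\varphi(t)$ makes an error as in \eqref{V2}, with
\[
\mathsf a(t)=1+\sum_{M\le L\le\e^{-C}}(L/M)^2\,1_{\{0\le t\le L^{-2}\log^2\e\}} .
\]
This function has the stated averages. It remains to show that
\begin{equation}\label{static}
\Big|\mathsf c_\beta+\sum_{L\ge M}\sm_L(k,0)\Big|\prec\e^2M^{2+\omega}.
\end{equation}
If $\omega=-1$, this follows from \eqref{Aprime}, \eqref{b} and $\sum_{L<M}|\sm_L(0,0)|\prec\e^2M$.

If $\beta=(1,1)$, there is one covariance line and one response line. Put $\bar\varsigma(q,q')=\chi(\bar\e q)^2\varsigma_0(q,q')$. Integration in time shows that the sum in \eqref{static} equals
\begin{equation}\label{S1}
\sum_{|q|,|q+k|\ge M}\Big(1_{\cB'}(\e q)1_{\cB}(\e(q+k))\varsigma_\e(q,q+k)-\bar\varsigma(q,q+k)\Big).
\end{equation}

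Under (H1) the factor $1_{\cB}$ can be omitted, since $\e|k|$ is small. The summand is then $F(q,q+k)$, where
\[
F(q,q')=1_{\cB'}(\e q)\varsigma_\e(q,q')-\bar\varsigma(q,q'),\qquad|\nabla_{q'}^iF|\lesssim(1\wedge\e|q|)^2|q|^{-3-i}
\]
for $i\le2$ and $|q'-q|\le|k|$. Changing the range of summation to $|q|\ge M$ costs $O(\e^2M^2)$. By \eqref{ct} and the oddness of $\bar\varsigma(q,q)$,
\[
\mathsf c_\beta=-\sum_q\big(F(q,q)+k\cdot\nabla_{q'}F(q,q)\big)+O(\e^2|k|).
\]
The terms with $|q|<M$ are $O(\e^2M^2)$ in total. The Taylor remainders for $|q|\ge M$ sum to $O(\e^2|k|^2|\log\e|)$. This proves \eqref{static}.

Under (H2), the range and the product of indicators in \eqref{S1} are invariant under $q\mapsto-q-k$, and $\varsigma_\e$ and $\bar\varsigma$ are odd. So each of these functions $\varsigma$ may be replaced by $\frac12(\varsigma(q,q')-\varsigma(q',q))$. This is $O(|k||q|^{-4})$ at $q'=q+k$, and its $q'$-gradient on the diagonal is $\partial\varsigma$. Omitting $1_{\cB}(\e(q+k))$ now affects $O(|k|\e^{-2})$ terms, and costs $O(\e^2|k|^2)$. We conclude as under (H1).

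The lemma is thus proved for $\ell=1$.

\medskip
\emph{Step 3: \eqref{a} and \eqref{b} for $\beta=(1,2)$.} A nontrivial block of this type is of one of two kinds. It may be a cycle through one counter-vertex of a type $\beta'$ of order one. Otherwise it has two independent cycles, and is the union of three chains with common endpoints. Along a chain the momentum is constant up to $|k|$. So one chain has momenta of size $L$, and the other two have a common size $L'\gtrsim L$.

Put $M'=8C_0L$. A block of the second kind contains at most one block of order one whose momenta are all at least $M'$. Contracting it gives a block of the first kind, and this operation can be reversed. Thus $D_L^\sigma$ is the sum of two parts:
\begin{itemize}
\item[(I)] the cycles of the first kind, with the counter-vertex replaced by $\cV^\sigma_{\beta',M'}$;
\item[(II)] the blocks of the second kind which contain no such smaller block.
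\end{itemize}

In (II), if $L'\gg M'$, the two large chains form a cluster which is not a block. By \eqref{pc} and \eqref{noblock}, the telescoped difference is $\prec(\e L')^2L^{-1}(L/L')^2=\e^2L$. The same bound is immediate if $L'\lesssim M'$. The momentum of any chain can be chosen as a free variable in the power counting. So the shift estimate applies, and gains $|k|/L$.

In (I), telescope over the lines and the effective vertex $v$. A difference of lines gives $(\e L)^2L^{-1}$, by \eqref{V1}. For the difference at $v$ we use \eqref{V2}, and bound $\mathsf a$ by a sum of terms $\mathsf a(t_v-r')$, where $r'$ is the lower time of an input of $v$. If $v$ is not the root, then $t_v$ is integrated. If it is the root, its inputs are internal lines and $r'$ is integrated. The other factors are bounded by exponentials which vary by bounded factors over intervals of length $M'^{-2}$. So $\mathsf a$ can be replaced by its average, and the result is again $\prec\e^2L$. This proves \eqref{a}.

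To prove \eqref{b} for (I), route $k$ along one of the two arcs of the cycle joining the input to the root. If $\beta'=(1,1)$, choose the arc which avoids $v$. Then only one line changes, and the shift estimate applies. If $\beta'=(2,1)$, the input momenta of $v$ and the rate of one of its input profiles may change as well. The change of momenta gains $|k|/L$ by Step 1. The rate changes by $O(L|k|)$. The effective vertex is holomorphic in this rate, and \eqref{V1} and \eqref{V2} hold on a disc of radius $cL^2$ around it, on which the profile still decays at rate $cL^2$. Cauchy's estimate again gains $|k|/L$. This proves \eqref{b} and the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\emph{Step 1: reduction to deterministic leaves.} Write
\[
\hat\phi(t,k)=\int1_{t\ge r}e^{-\Lambda^2(t-r)}\mu_k(dr),\qquad\mu_k=\hat\phi(0,k)\delta_0+(\partial_r+\Lambda^2)\hat\phi(r,k)\,dr .
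\]
Since $\sum_{|k|\le2\Lambda}|\hat v(k)|\lesssim\Lambda\|v\|_{H^{1/2}}$, the measure $\sum_k|\mu_k|$ gives mass $\prec\Lambda+\Lambda^3l$ to any interval of length $l$.

Consider the trees with $m_\phi$ leaves $\phi$. Replace these leaves, from left to right, by \emph{atoms}
\[
1_{t\ge r_i}e^{-\Lambda^2(t-r_i)}a_ie_{k_i},\qquad|k_i|\le2\Lambda,
\]
where the $a_i$ are coordinate vectors. Each atom is joined to the root vertex by response lines of momentum at least $\Lambda$. Hence tuples with $\max|r_i-r_{i'}|>\Lambda^{-2}\log^2\e$ contribute less than any power of $\e$. The other tuples have total mass $\prec\Lambda^{2+m_\phi}$.

Let $\mathcal D$ be the difference between the sums of these trees for $\sigma=1$ and $\sigma=0$, with fixed atoms. We shall prove, uniformly in the atoms and in $t,x,K$, that
\begin{equation}\label{goal}
\|\Delta_K\mathcal D(t,x)\|_{L^2(\Omega)}\prec\Lambda^{4-m_\phi}\Lambda'^{-\gamma}\vartheta_K .
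\end{equation}
By Lemma \ref{sup}, this bound then holds pathwise for all atoms at once. So it applies to the random measures $\mu_k$. The proposition follows, because $\Lambda^6\Lambda'^{-\gamma}=\Lambda^{-14}$.

\medskip
\emph{Step 2: contraction of blocks.} For a block or a vertex with input momenta $k_i$, let $M$ be the least power of two above $C_0\max(\Lambda',|k_i|)$. Call a block \emph{hard} if all its internal momenta are at least $M$. Trivial blocks are hard. A hard block is a connected component of the graph of lines with momenta at least $M$. Therefore any two hard blocks are nested or disjoint.

Contract each maximal hard block to a vertex of its type. The degree is unchanged, and the resulting diagram is \emph{reduced}: it has no nontrivial hard block. Indeed, the preimage of one would be a larger hard block. Conversely, substitute arbitrary hard blocks for the vertices of positive order in a reduced diagram. They are then exactly the maximal hard blocks, since a further or larger one would contract to a nontrivial hard block.

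Inside a hard block the multipliers $S_\Lambda^\perp$ and $S_{\Lambda'}^\perp$ equal one, and slow cherries vanish. The root of a block is never a cherry, and no vertex of a nontrivial block receives two of its inputs. So substitution does not change the multipliers outside the block. Consequently, for both values of $\sigma$, the sum of all diagrams equals the sum over the same reduced diagrams, with each vertex $v$ of positive order replaced by $\cV^\sigma_{\beta,M_v}$.

Telescope the difference over the lines and the effective vertices. In each term exactly one of them is a difference, and we call it \emph{marked}. The lines of a slow cherry are never marked. Apply Lemma \ref{block} at the effective vertices. This is allowed, as their input rates are at most $c_0M_v^2$ when $C_0$ is large.

If a vertex $v$ is marked, integrate its time first. By \eqref{lines}, the adjacent lines are bounded by exponentials which vary by bounded factors over intervals of length $M_v^{-2}$, and atoms are bounded by one. So $\mathsf a$ may be replaced by its average. We then transfer the mark to an input of $v$ with the largest momentum.

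In all cases the kernel is now bounded by the product of the lines \eqref{lines}, the weights $M_v^{\omega_v}$, and a factor $(1\wedge\e\mu)^2$. Here $\mu$ is the size of the marked line, or $\mu\lesssim\Lambda'$ for a mark transferred from a vertex.

\medskip
\emph{Step 3: the second moment.} The second moment of a Wick polynomial is bounded by a constant times the squared norm of its kernel. This is a graph made of two copies of the diagram, in which each unpaired leaf $X$ is joined to its mirror image by a covariance line. Attach the two root lines and all data lines to an additional ground vertex. At the ground the times are fixed, and momentum conservation is not imposed.

We adapt \eqref{pc} to this graph. Clusters are formed without the ground and without the atoms, so atoms count as unused inputs. Suppose that $m$ data lines and $b\le2$ root lines of size at least $J$ are attached to a cluster at level $J$. They are counted in $n$ and $o$, respectively. If $m+b\ge1$, the exponent $\omega$ changes in three ways.
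\begin{itemize}
\item The root lines add $b$, and the data lines add $-sm$, because the $\ell^2$ norm of $\hat u_0$ on $|k|\sim K_e$ is $O(K_e^{-s})$.
\item A spanning tree which includes the ground has one more line at this level. The time integration therefore adds $-2$.
\item For fixed data momenta $\mathbf k$, let $\mathcal N(\mathbf k)$ count the choices of the other momenta. The cluster has $(b-1)_+$ additional free momenta in the count of $\max\mathcal N$, and $m+b-1$ in the count of $\sum\mathcal N$. By the Cauchy--Schwarz inequality,
\[
\sum_{\mathbf k}\mathcal N(\mathbf k)\prod_e|\hat u_0(k_e)|\le\Big(\max\mathcal N\cdot\sum\mathcal N\Big)^{1/2}\prod_e\|\hat u_0\|_{\ell^2(|k|\sim K_e)} .
\]
This adds $\frac32\big((b-1)_++m+b-1\big)$.
\end{itemize}
With $y=(n-m)+\ell+\gamma m$, the resulting exponent is
\begin{equation}\label{table}
\omega'=\begin{cases}
6-4o-y,&b=0,\ m=0,\\
\frac52-4o-y,&b=0,\ m\ge1,\\
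5-4o-y,&b=1,\\
9-4o-y,&b=2.
\end{cases}
\end{equation}
We have $o\ge\max(1,b)$. Also $y\ge2\gamma$, because $\gamma\le1/2$ and either $\ell\ge1$ or $n\ge2$. So clusters with $b=0$ have $\omega'\le0$, by \eqref{omega} and \eqref{table}. The others have $\omega'\le b(1-2\gamma)$.

At the levels $J\le\Lambda$, all atoms are inputs of the at most two clusters containing the root vertices. Each of these has $\omega'\le2-y$, and $y$ is at least its number of atoms. The total exponent at such a level is thus at most $4-2m_\phi$. Before the marks are used, the second moment is therefore
\begin{equation}\label{unmarked}
\prec\Lambda^{4-2m_\phi}K^{2(1-2\gamma)}.
\end{equation}

\medskip
\emph{Step 4: the gain from the marks.} Put $\theta=3/2+\gamma\le2$ and $K'=\max(K,\Lambda')$. Call a level $J>C_2K'$ \emph{generic} if no momentum of the graph lies in $[J/C_2,J)$. Here $C_2$ is large compared with $C_0$ and with the number of lines. Only $O(1)$ levels above $K'$ fail to be generic.

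At a generic level, consider a cluster which contains a marked line, or has a marked data line attached. It has $b=0$. If $m\ge1$, then by \eqref{table} $\omega'\le-\theta$ when $o=1$, and $\omega'\le-4$ when $o\ge2$.

Suppose that $m=0$. Then the cluster has no bridge, since the momentum of a bridge would be a sum of momenta smaller than $J/C_2$. If it were a block, it would be hard, and this is excluded in a reduced diagram. Hence $\omega'\le-2$ by \eqref{noblock}. If the cluster carries the marks of both copies, it has $o\ge2$. Then $\omega'\le-4$, unless it is a bubble.

Assume first that the marked line is not a leaf of a cherry with two unpaired leaves. Then a bubble cannot carry both marks. Each mark gains $2^{-\theta}$ at each generic level below its size $\mu$. Relative to the square root of \eqref{unmarked}, we obtain the factor
\[
(1\wedge K'/\mu)^\theta(1\wedge\e\mu)^2\le(1\wedge\e K')^\theta\le(1\wedge\e K)^{3/2}(K/\Lambda')^\gamma .
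\]
The last inequality uses $K'\le K\Lambda'$ and $\e^\gamma\Lambda'^{5/2}\le1$.

In the remaining case the marked line joins a fast cherry to its mirror image. Every cluster containing it has $o\ge2$. Put $K''=\max(K,\Lambda)$. At the levels $K''\lesssim J\le\mu$ this cluster has $\omega'\le-3$. If also $J\le\Lambda'/2$, the output of the fast cherry is a line of the cluster. The cluster is then not a bubble, and $\omega'\le-4$. If $\mu\lesssim K'$, the previous bound holds trivially. Otherwise we obtain the factor
\[
(K''/\mu)^{3/2}(1\wedge K''/\Lambda')^{1/2}(1\wedge\e\mu)^2\lesssim\Lambda^2(1\wedge\e K)^{3/2}(K/\Lambda')^\gamma .
\]

Since $(1-2\gamma)+\gamma=z_0$, both cases give \eqref{goal}.\hfill$\Box$

\subsection{The counterterm of the Galerkin method}\label{s:gal}

In Example \ref{ex} i) we have $A_\e=A'_\e=\Gamma_\e=0$, and $\nu_\e(k)=\sum_{|q|>N}k\cdot\partial\varsigma_0(q,q)$. The summand is homogeneous of degree $-4$ in $q$. Replacing the sum by an integral makes an error $O(N^{-2}|k|)$, which is allowed.

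Only vectors $a\perp k$ matter, as the solution is divergence free. Expand $\varsigma_0(q-k/2,q+k/2)a$ to first order in $k$. With $n=q/|q|$ and $P=P(q)$, this gives
\[
k\cdot\partial\varsigma_0(q,q)a=-\frac{\imath}{4(2\pi)^3|q|^4}\Big((n\cdot a)(n\cdot k)P+Pa\otimes Pk\Big).
\]
The spherical averages of the two terms in the bracket are $-\frac2{15}a\otimes k$ and $\frac7{15}a\otimes k$. Since $\int_{|q|>N}|q|^{-4}dq=4\pi/N$, we may take
\[
\nu_\e(k)a=-\frac{\imath}{24\pi^2N}\,a\otimes k .
\]
Thus $\mathsf C_\e(v)=-(48\pi^2N)^{-1}(\nabla v+\nabla v^T)$, and $-\frac12P\dv\mathsf C_\e(v)=(96\pi^2N)^{-1}\Delta v$. This is \eqref{gal}.

\end{document}
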